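# Testing non-universal gaugino mass models via chargino-neutralino production without the muon g-2 anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-universal gaugino mass models with bulk annihilation of bino dark matter, the case for a wino within reach of the LHC has rested on the muon g-2 anomaly. The measured moment now agrees with the standard model. We show analytically that the relic density supplies an upper limit on the wino mass in its place. A heavy wino separates the right selectron and smuon from the stau through the tau Yukawa coupling, and the bino then annihilates too slowly. At leading order, for a universal scalar mass, TeV scale gluino and trilinear terms and a stau above 90 GeV, we find $M_2<1.3$ TeV for $\tan\beta=15$–20 and $M_2<1.7$ TeV for $\tan\beta=10$–20. The first range lies below the highest mass already excluded by the trilepton and same sign dilepton search of CMS.

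## 1 Introduction

Non-universal gaugino mass (NUGM) models allow a bino and right sleptons near 100 GeV to coexist with TeV scale squarks and gluinos. The dark matter density can then be set by slepton exchange, the so-called bulk annihilation process [1,2]. Mohanty, Rao and Roy found solutions of this kind that accounted for the muon g-2 anomaly with winos of 400–700 GeV [2]. Das, Guchait and Roy simulated chargino-neutralino production at three such points [3]. They concluded that the trilepton and same sign dilepton (SSDL) channels would test the whole class at the 13 TeV LHC.

The upper end of their mass range came from the anomaly, as did the mass limits in later LHC studies [4,5]. The final Fermilab result and the 2025 standard model prediction give [6]

$$\Delta a_\mu=(3.8\pm6.3)\times10^{-10},\tag{1}$$

so this argument no longer limits the wino mass.

The relic density is known to limit the *right* slepton masses, to about 110 GeV if they are degenerate [7]. Scans of the bulk region in unified models find a stau below 115–120 GeV [8,9]. Slepton mixing adds an s-wave term that relaxes such limits [10], and the coannihilation region has recently been reassessed with the wino decoupled [11]. To our knowledge, none of this work derives an upper limit on the wino mass. Indeed ref. [9], which has non-universal Higgs masses, lists a light stau solution with a 2.5 TeV wino.

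Here we derive such a limit for a universal scalar mass. It makes no use of g-2, and it holds over a continuous parameter space rather than at benchmark points. The Yukawa running of the stau mass, on which it rests, is a familiar effect and was noted for these models in [2]. The new step is to bound that effect from below and combine it with an upper bound on the annihilation rate.

Section 2 specifies the models. Section 3 bounds the selectron-stau splitting and Section 4 the relic density. Section 5 gives the wino mass limit and its implications for the LHC, and Section 6 is a summary.

## 2 Non-universal gaugino mass models in SU(5) GUT

SUSY breaking by a combination of the 1, 24, 75 and 200 representations of SU(5) can give independent GUT scale gaugino masses $M^G_{1,2,3}$ [12,2]. We treat them as free real parameters, which includes the (1+200) model of [3]. All scalars, including the Higgs doublets, have a common GUT scale mass with $m_0^2\ge0$. The GUT scale trilinear couplings $A_{t0},A_{b0},A_{\tau0}$ are independent, with moduli at most $A$.

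We run from $M_G=2\times10^{16}$ GeV to 2 TeV, using $t=\ln(M_G/Q)/8\pi^2$, so that $0\le t\le t_0=0.38$. Then

$$g_a^{-2}(t)=2.1+b_at,\qquad b_a=(33/5,\,1,\,-3),\qquad M_a(t)\propto g_a^2(t).\tag{2}$$

Written without an argument, $M_2$ is the modulus of the wino mass at 2 TeV. The squared Yukawa couplings at that scale are

$$Y_\tau=1.04\times10^{-4}\sec^2\beta,\qquad Y_b\le1.8\times10^{-4}\sec^2\beta,\qquad Y_t\le0.72.\tag{3}$$

These correspond to running masses of about 1.78, 2.3 and 144 GeV, with $\tan\beta\ge5$.

Let $m$ be the bino mass and $m_R$ the right selectron and smuon mass. The stau mass matrix has diagonal entries $m_{LL}^2,m_{RR}^2$ and eigenvalues $m_1^2<m_2^2$, with $\tilde\tau_1=\cos\theta\,\tilde\tau_R+\sin\theta\,\tilde\tau_L$. We measure the mixing by $y\ge0$, where

$$y\,m_1^2=m_{RR}^2-m_1^2=\sin^2\theta\,(m_2^2-m_1^2).\tag{4}$$

The following conditions define the class of models.

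- **Bulk annihilation.** The lightest superparticle is a bino with $60\le m\le130$ GeV. Its relic density, computed from slepton exchange into lepton pairs alone, obeys $\Omega h^2\le\Omega_*$. If this process explains the observed density $0.120\pm0.001$ [13], we may take $\Omega_*=0.122$. Larger values of $\Omega_*$ leave room for coannihilation and other channels.

- **TeV scale coloured sector.** We take $5\le\tan\beta\le20$ and
$$\Lambda_0^2\equiv A^2+1.4\,A|M_3^G|+2.55\,(M_3^G)^2\le(4.5\ {\rm TeV})^2.\tag{5}$$
This admits gluinos up to 6 TeV for $A=0$ and up to about 4 TeV for $A=2.4$ TeV. The three benchmark points of [3] have $\Lambda_0<3.7$ TeV.

- **Stau mass.** We require $m_1\ge90$ GeV, the lowest value used in [3]. We also give results for $m_1\ge95$ GeV, close to the LEP limit adopted in [5].

- **Stau mixing.** We require $y\le2$, for the following reason. A mixed stau changes the $h\to\gamma\gamma$ amplitude [14] from $-6.5$ by about $-A_s\,(y\cos^2\theta-m_Z^2\sin^2\theta_W/m_1^2)$. The scalar loop function is $A_s=0.46$ for $m_1=90$ GeV and $0.41$ for 110 GeV. Thus $y=2$ already raises the rate by about 25%, against a measured signal strength of $1.10\pm0.06$ [15].

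- **Sign of $\mu$.** As in [3], we take $M_1(\mu\tan\beta-A_\tau)>0$. The opposite sign is treated in Section 5.

We work at leading order. This means one loop renormalization group equations (RGE), tree level masses and cross sections, a pure bino, and the usual Boltzmann equation. Lepton masses are neglected, except for $m_\tau$ in the stau mixing and in the s-wave threshold amplitude. Within this framework, each step of the derivation is an identity or an inequality.

## 3 The weak scale slepton spectrum

For $i=t,b,\tau$ and a dot denoting $d/dt$, the one loop RGE [16] are

$$\dot Y_i=Y_i\Big(\sum_ac_{ia}g_a^2-\sum_ja_{ij}Y_j\Big),\qquad \dot A_i=-\sum_ac_{ia}g_a^2M_a-\sum_ja_{ij}Y_jA_j,\tag{6}$$

$$\dot\Delta_i=Y_i\Big(Z_i+A_i^2-\sum_ja_{ij}\Delta_j\Big),\qquad Z_i=3m_0^2+2\int_0^t\sum_ac_{ia}g_a^2M_a^2\,dt',\tag{7}$$

with $\Delta_i(0)=0$ and

$$c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix},\qquad a=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.$$

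The hypercharge trace term vanishes for a universal $m_0$. The $\Delta_i$ are the Yukawa induced shifts of the squared soft masses. The left stau is lowered by $\Delta_\tau$ and the right stau by $2\Delta_\tau$, so that

$$m_R^2=(1+y)\,m_1^2+2\Delta_\tau(t_0).\tag{8}$$

We need a lower bound on $\Delta_\tau$. The wino increases it through $Z_\tau$. The squarks act in the opposite direction through $\Delta_b$, and must be controlled.

**Yukawa couplings.** Define

$$r_a=\frac{2.1+b_at}{2.1+b_at_0},\qquad e_\tau=r_1^{3/11}r_2^3,\qquad e_b=r_1^{7/99}r_2^3r_3^{-16/9},\qquad \Phi(t)=\int_t^{t_0}e_\tau\,dt'.$$

The analogous factor for the top obeys $e_t\le e_b$. These functions are listed in Table 1. Simpson's rule on that table reproduces the integrals quoted below to better than 1%.

| $8t/t_0$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $e_\tau$ | .4900 | .5443 | .6009 | .6601 | .7220 | .7868 | .8547 | .9257 | 1 |
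| $e_b$ | .1428 | .1748 | .2153 | .2676 | .3362 | .4281 | .5545 | .7342 | 1 |
| $\Phi$ | .2773 | .2527 | .2255 | .1956 | .1628 | .1270 | .0880 | .0457 | 0 |
| $M_2(t)/M_2(t_0)$ | 1.181 | 1.155 | 1.130 | 1.106 | 1.083 | 1.061 | 1.040 | 1.020 | 1 |
| $M_3(t)/M_3^G$ | 1 | 1.073 | 1.157 | 1.256 | 1.373 | 1.514 | 1.687 | 1.905 | 2.188 |

*Table 1: Functions entering the solution of the RGE.*

With $u_i(t)=\int_t^{t_0}Y_i\,dt'$, eq. (6) gives

$$Y_i(t)=Y_i(t_0)\,e_i(t)\exp\Big(\sum_ja_{ij}u_j\Big).\tag{9}$$

Over the full range, $\int e_b<0.155$ and $\int e_\tau<0.278$. As long as $u_t\le0.2$, $u_b\le0.016$ and $u_\tau\le0.013$, integration of eq. (9) gives

$$1-e^{-6u_t}\le6(0.72)(0.155)e^{0.016},\quad u_b\le0.155\,e^{0.309}\,Y_b(t_0),\quad u_\tau\le0.278\,e^{0.1}\,Y_\tau(t_0).$$

For $\tan\beta\le20$ these are strictly stronger than the assumed bounds. By continuity they hold on the whole interval. The total integrals $I_i=u_i(0)$ therefore satisfy

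$$I_t\le0.191,\qquad I_b\le3.81\times10^{-5}\sec^2\beta<0.016,\qquad I_\tau<0.013.\tag{10}$$

**The bottom Yukawa shift.** Let $B(t)=\max_{t'\le t}\Delta_b(t')\ge0$. Since $Z_i+A_i^2\ge0$, eq. (7) implies

$$\dot\Delta_t\ge-Y_t(6\Delta_t+B),\qquad \dot\Delta_\tau\ge-Y_\tau(4\Delta_\tau+3B).$$

Hence $\Delta_t\ge-B/6$ and $\Delta_\tau\ge-3B/4$. Now $B$ grows only when $\Delta_b=B$, and at such times $\Delta_t+6\Delta_b+\Delta_\tau\ge0$. It follows that

$$\Delta_b(t)\le\int_0^tY_b\,(Z_b+A_b^2)\,dt'.\tag{11}$$

The gluino and wino parts of the $Z_i$ are

$$Z_{\tilde g}=\tfrac{16}{9}\big[M_3^2(t)-(M_3^G)^2\big],\qquad Z_{\tilde W}=3\big[(M_2^G)^2-M_2^2(t)\big].$$

We have $Z_b\le Z_{\tilde g}+Z_\tau$, and $Z_\tau\ge Z_{\tilde W}$ is non-decreasing. So eq. (11) gives

$$Z_\tau+A_\tau^2-3\Delta_b\ge(1-3I_b)\,Z_{\tilde W}-3\int_0^tY_b\,(Z_{\tilde g}+A_b^2)\,dt'.\tag{12}$$

**The trilinear terms.** In eq. (6) the diagonal terms only reduce $|A_i|$. The off-diagonal coefficients in each row sum to at most $Y_t+3Y_b+Y_\tau$. Gronwall's inequality applied to $\max_i|A_i|$ then gives

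$$|A_b(t)|\le\bar A(t)\exp\int_0^t(Y_t+3Y_b+Y_\tau)\,dt',\qquad \bar A=A+\xi_1+\xi_2+\xi_3,\tag{13}$$

where

$$\xi_1=\tfrac3{11}|M_1^G-M_1(t)|\le0.33\,m,\qquad \xi_2=3|M_2^G-M_2(t)|,\qquad \xi_3=\tfrac{16}9|M_3(t)-M_3^G|.$$

**The selectron-stau splitting.** Solving eq. (7) for $\Delta_\tau$ and using eq. (9), the factors $e^{4u_\tau}$ cancel:

$$\Delta_\tau(t_0)=Y_\tau(t_0)\int_0^{t_0}e_\tau\,e^{3u_b}\,(Z_\tau+A_\tau^2-3\Delta_b)\,dt.\tag{14}$$

We insert eqs. (9), (12) and (13), and exchange the order of integration in the negative term. Its exponential factors are together at most $e^{2I_t+9I_b+2I_\tau}<1.74$. Thus

$$\frac{\Delta_\tau(t_0)}{Y_\tau(t_0)}\ge(1-3I_b)\int_0^{t_0}e_\tau Z_{\tilde W}\,dt-3(1.74)\,Y_b(t_0)\int_0^{t_0}e_b\Phi\,(Z_{\tilde g}+\bar A^2)\,dt.\tag{15}$$

The first integral exceeds $0.1966\,M_2^2$. In the second, $\int e_b\Phi<0.0172$, and averages with the weight $e_b\Phi$ obey

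$$\overline{\xi_3}\le0.70\,|M_3^G|,\qquad \overline{Z_{\tilde g}+\xi_3^2}\le2.55\,(M_3^G)^2,\qquad \overline{\xi_2^2}\le(0.31M_2)^2.$$

The average of $Z_{\tilde g}+(A+\xi_3)^2$ is therefore at most $\Lambda_0^2$. By Minkowski's inequality, the average of $Z_{\tilde g}+\bar A^2$ is at most $\Lambda^2$, with

$$\Lambda=\Lambda_0+0.31\,M_2+0.33\,m\le4.55\ {\rm TeV}+0.31\,M_2.$$

With eqs. (3) and (10) we obtain

$$\boxed{\,2\Delta_\tau(t_0)\ge D\equiv4.08\times10^{-5}\,M_2^2\sec^2\beta-3.4\times10^{-9}\,(\Lambda^2+1.4M_2^2)\sec^4\beta\,}\tag{16}$$

The term $1.4M_2^2$ accounts for the factor $1-3I_b$. The bound holds for any $m_0$ and any signs of the gaugino masses and trilinear terms.

As a check, consider the two loop spectrum of [2] with $\tan\beta=15$, $M_3^G=800$ GeV and $A=1.4$ TeV. It has $m_R=133$, $m_1=93.6$, $m_2=480$, $\mu=1233$ and $M_2=577$ GeV. These give $ym_1^2\approx5000$ GeV² and $2\Delta_\tau\approx3900$ GeV², while eq. (16) requires at least 1900 GeV².

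**The left sleptons.** The gauge terms of the RGE, together with the difference of D-terms, which is positive, give

$$m_{LL}^2-m_{RR}^2\ge0.591\,M_2^2-0.53\,m^2+\Delta_\tau .$$

For $M_2\ge1$ TeV we have $D>0$, and the right side exceeds $0.58M_2^2$. Since $m_{RR}\ge m_1>m_W$, the squared masses of $\tilde\tau_2$, the other left sleptons and the sneutrinos all exceed $0.58M_2^2$. So does $m_2^2-m_1^2$, and eq. (4) gives

$$\frac{\sin^2\theta}{m_1^2}\le\frac{y}{0.58\,M_2^2}.\tag{17}$$

## 4 Bino annihilation and the relic density

Let the binos have energy $E$ and momentum $p$ in their centre of mass frame, and let $c$ be the cosine of the scattering angle. Put $\hat s=4E^2$ and

$$a=m^2-\hat t=2E(E-pc),\qquad b=m^2-\hat u=2E(E+pc),\qquad k=ab-m^2\hat s=4E^2p^2(1-c^2)\ge0.$$

For a slepton of mass $M\ge m$, write $\delta=M^2-m^2$, $G_t=1/(\delta+a)$ and $G_u=1/(\delta+b)$. The standard slepton exchange amplitudes [17,10] divide into chirality conserving and chirality flipping parts. For each part, $\sigma v$ is the angular average of $\sum|\mathcal M|^2/128\pi E^2$, where $v=2p/E$ and the sum runs over spins. We use $g'^2=0.128$.

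**Chirality conserving part.** For a right slepton,

$$\sum|\mathcal M|^2=4g'^4\big[(aG_t-bG_u)^2+2kG_tG_u\big].\tag{18}$$

A left slepton or sneutrino gives 1/16 of this. We have $aG_t-bG_u=\delta(a-b)G_tG_u$, and $1/(G_tG_u)\ge N\equiv\delta^2+4M^2E^2$. With $w=4M^2E^2/N$, the angular average gives

$$\sigma v\le\frac{g'^4p^2}{6\pi}\,\frac{N+\delta^2}{N^2}=\frac{g'^4p^2}{24\pi M^2E^2}\,w(2-w)\le\frac{g'^4}{24\pi M^2}\,\frac{p^2}{E^2}.\tag{19}$$

For the staus, $G$ is replaced by an average over the two mass eigenstates, with weights $\cos^2\theta$ and $\sin^2\theta$. Eq. (18) is a non-negative quadratic form in $(G_t,G_u)$, and is therefore convex. The two tau chiralities together thus obey eq. (19) with $1/M^2$ replaced by $1/m_1^2+1/(16m_2^2)$.

**Chirality flipping part.** Only the staus contribute. With $H=G^{(1)}-G^{(2)}$ the difference of their propagators,

$$\sum|\mathcal M|^2=2g'^4\sin^2\theta\cos^2\theta\,\big[a^2H_t^2+b^2H_u^2+2kH_tH_u\big].\tag{20}$$

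All coefficients are non-negative and $0\le H\le G^{(1)}$, so we may replace $H$ by $G^{(1)}$. The bracket becomes $(aG_t+bG_u)^2-2m^2\hat s\,G_tG_u$. At fixed $a+b=\hat s$, the first term is largest and $G_tG_u$ is smallest at $a=b$. Hence

$$\sigma v\le\frac{g'^4\sin^2\theta}{8\pi}\,\frac{2E^2-m^2}{(m_1^2+2E^2-m^2)^2}\le\frac{g'^4\sin^2\theta}{32\pi m_1^2}.\tag{21}$$

The tau mass changes $|\sin\theta\cos\theta|$ to $|\sin\theta\cos\theta|\mp m_\tau/m$ in the threshold amplitude for $\tilde\tau_1$ exchange [17]. The upper sign applies for our sign of $\mu$. Since $m_\tau/m<0.03$, this correction is covered by adding 0.0009 to $\sin^2\theta$ in eq. (21).

**Thermal average.** The Møller velocity equals $vE^2/E_1E_2$, where $E_{1,2}$ are the bino energies in the plasma frame. With $x=m/T$, we have $\langle m/E_1\rangle=K_1(x)/K_2(x)$. Since $p^2=(p_1\cdot p_2-m^2)/2$,

$$\Big\langle\frac{p^2}{E_1E_2}\Big\rangle=\frac12\Big(1-\frac{K_1^2}{K_2^2}\Big),\qquad \Big\langle\frac{E^2}{E_1E_2}\Big\rangle=\frac12\Big(1+\frac{K_1^2}{K_2^2}\Big)\le1.$$

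Let $\hat K_n=\sqrt{2x/\pi}\,e^xK_n$. The remainder estimates for the asymptotic series [18] give

$$1+\frac{15}{8x}\le\hat K_2\le1+\frac{15}{8x}+\frac{105}{128x^2},\qquad \hat K_1\ge1+\frac3{8x}-\frac{15}{128x^2}.\tag{22}$$

Squaring and cross-multiplying shows that $1-K_1^2/K_2^2\le3/(x+2)$ for $x\ge1$. Summing over all leptons, for $M_2\ge1$ TeV,

$$\langle\sigma v\rangle\le\frac{g'^4}{16\pi}\Big[\frac{P}{x+2}+\frac S2\Big],\tag{23}$$

$$P=\frac1{m_1^2}+\frac2{m_R^2}+\frac{0.65}{M_2^2},\qquad S=\frac{\sin^2\theta+0.0009}{m_1^2}.$$

The last term of $P$ bounds the six heavy states.

**Freeze-out.** The ratio $\mathcal Y$ of bino number to entropy obeys [19]

$$\frac{d\mathcal Y}{dx}=-\lambda\,(\mathcal Y^2-\mathcal Y_{eq}^2),\qquad \lambda=\sqrt{\frac\pi{45}}\,\frac{g_*^{1/2}M_{Pl}\,m\,\langle\sigma v\rangle}{x^2},\qquad \mathcal Y_{eq}=\frac{45\,x^2K_2(x)}{2\pi^4h_*},\tag{24}$$

and $\Omega h^2=2.744\times10^8\,(m/{\rm GeV})\,\mathcal Y(\infty)$. For $x\ge22$ the temperature is below 6 GeV. There we use $g_*,h_*\le84$, as appropriate for the standard model plasma [20].

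Let $\bar\lambda\ge\lambda$ be the function obtained from eq. (23) with $g_*=84$. By eq. (22), for $x\ge22$,

$$\mathcal Y_{eq}\ge\mathcal Y_0f(x),\qquad f=\frac x{22}\,e^{22-x}\le1,\qquad \mathcal Y_0=1.0765\times10^{-10}.$$

The abundance never falls below its decreasing equilibrium value. So $W=1/\mathcal Y$ satisfies $W(22)\le1/\mathcal Y_0$. Wherever $W\ge1/\mathcal Y_0$,

$$W'=\lambda\,(1-\mathcal Y_{eq}^2W^2)\le\bar\lambda\,(1-f^2).$$

The right side is non-negative, and therefore

$$W(\infty)\le\frac1{\mathcal Y_0}+\int_{22}^\infty\bar\lambda\,(1-f^2)\,dx.\tag{25}$$

The two integrals needed are

$$\int_{22}^\infty\frac{1-f^2}{x^2(x+2)}\,dx\le\frac1{44}-\frac14\ln\frac{12}{11}-\frac1{484\cdot49}<9.323\times10^{-4},$$

$$\int_{22}^\infty\frac{1-f^2}{2x^2}\,dx=\frac1{44}-\frac1{1936}<2.222\times10^{-2}.$$

In the first we used $24/(x+2)\ge e^{-(x-22)/24}$. With $M_{Pl}=1.221\times10^{19}$ GeV and $m\ge60$ GeV, the condition $\Omega h^2\le\Omega_*$ requires

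$$\boxed{\,P+23.9\,S\ge K\equiv\frac{2.744\times10^8/\Omega_*-1.549\times10^8}{8.986\times10^{12}\ {\rm GeV}^2}\,}\tag{26}$$

For $\Omega_*=0.122$ this gives $K=2.33\times10^{-4}$ GeV⁻².

## 5 Results and Discussions

Inserting eqs. (8), (16) and (17) into eq. (26), every model in the class with $M_2\ge1$ TeV must satisfy

$$F(y)\equiv\frac{1.022}{m_1^2}+\frac{2}{(1+y)\,m_1^2+D}+\frac{41.3\,y+0.65}{M_2^2}\ge K.\tag{27}$$

We take $\Lambda$ at its largest value. The test then reduces to a few numbers, for three reasons.

- $F$ is convex in $y$, so its maximum is at $y=0$ or $y=2$.
- $F$ decreases with $m_1$. It also decreases with $M_2$, because $D$ increases with $M_2$.
- $D$ is concave in $\sec^2\beta$, so its minimum over a range of $\tan\beta$ is at an end point.

Thus if $F(0)$ and $F(2)$ are both below $K$ at some wino mass, that mass and all larger ones are excluded.

For example, take $m_1=90$ GeV and $M_2=1.3$ TeV. Eq. (16) gives $D>10900$ GeV² at $\tan\beta=15$ and $D>12900$ GeV² at $\tan\beta=20$. In units of $10^{-4}$ GeV⁻²,

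$$F(0)\le1.262+1.053+0.004<2.33,\qquad F(2)\le1.262+0.569+0.493<2.33.$$

Table 2 lists this case and the others.

| $m_1\ge$ (GeV) | $\Omega_*$ | $K$ | $\tan\beta$ | $M_2<$ (TeV) | $D\ge$ (GeV²) | $F(0)$ | $F(2)$ |
|---|---|---|---|---|---|---|---|
| 90 | 0.122 | 2.33 | 15–20 | **1.3** | 10900 | 2.318 | 2.323 |
| 90 | 0.122 | 2.33 | 10–20 | **1.7** | 10800 | 2.322 | 2.120 |
| 90 | 0.122 | 2.33 | 5–20 | **3.2** | 10700 | 2.326 | 1.914 |
| 95 | 0.122 | 2.33 | 15–20 | **1.2** | 8700 | 2.265 | 2.270 |
| 95 | 0.122 | 2.33 | 10–20 | **1.5** | 8200 | 2.296 | 2.069 |
| 90 | 0.134 | 2.10 | 15–20 | **1.55** | 17100 | 2.058 | 2.091 |
| 90 | 0.134 | 2.10 | 10–20 | **2.05** | 16100 | 2.090 | 1.955 |
| 90 | 0.150 | 1.86 | 15–20 | **2.0** | 31200 | 1.772 | 1.830 |
| 90 | 0.150 | 1.86 | 10–20 | **2.6** | 26500 | 1.841 | 1.779 |

*Table 2: Upper limits on the wino mass. $D$ and $F$ are evaluated at the limit. $K$ and $F$ are in units of $10^{-4}$ GeV⁻².*

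The two end points in $y$ have a simple meaning. Without stau mixing, all three right sleptons are needed, and a heavy wino makes two of them too heavy. With mixing, the s-wave term could make up the loss, but a heavy wino implies a heavy left stau and hence a small mixing angle.

**The opposite sign of $\mu$.** In this case $S$ acquires an extra term of at most $0.06|\sin\theta|/m_1^2$. By eq. (17), this adds at most $2.7/(m_1M_2)$ to $F$. For $M_2\ge1.55$ TeV the addition is below $0.2\times10^{-4}$ GeV⁻², which is less than the difference between the values of $K$ for $\Omega_*=0.122$ and $0.134$. The limits of 1.55 and 2.05 TeV therefore hold for either sign of $\mu$ when $\Omega_*=0.122$.

**Range of validity.** The last four rows of Table 2 show the effect of allowing other processes, or corrections to the annihilation rate, to remove about 10% or 20% of the density. Eq. (27) gives a finite limit as long as $K>1.022/m_1^2$. For $m_1\ge90$ GeV this means $\Omega_*<0.21$.

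No limit is claimed when coannihilation or a resonance dominates. Our definition of the bulk region is stricter than the 10% stau-bino mass gap used in [9], which can still leave sizable coannihilation. Two loop running and threshold corrections are not included. We also do not claim that the limits are optimal, since the separate inequalities cannot all be saturated together.

**Implications for the LHC.** For small $m_0$, as in [3], the left sleptons have $m_L^2\approx0.6M_2^2$. When the higgsinos are well above the wino, the charged and neutral winos decay mainly through the three generations of left sleptons and sneutrinos. The competing decay to $\tilde\tau_1$ has the relative width

$$\frac{\sin^2\theta}{6\,(1-m_L^2/M_2^2)^2}\approx\sin^2\theta .$$

By eq. (17) this is at most about 3% for a 90 GeV stau and a 1 TeV wino. About 2/9 of the chargino-neutralino pairs then give three electrons or muons, which always include a same sign pair. The signals studied in [3] thus persist up to our limits.

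This is the flavour-democratic topology of the CMS trilepton and SSDL search with 137 fb⁻¹, whose strongest exclusion reaches 1450 GeV [21]. Our spectra have $(m_L-m)/(M_2-m)\approx0.75$, between the CMS benchmark values of 0.5 and 0.95. For $\tan\beta=15$–20 the whole range $M_2<1.3$ TeV lies below that highest excluded mass. This remains so after allowing a few per cent for the difference between running and pole masses. A formal exclusion of the class would need a recast of the search, which we have not carried out. For $\tan\beta=10$–20, the limit of 1.7 TeV sets a definite target for the high luminosity run.

## 6 Summary

The conclusion of [3], that chargino-neutralino production can test NUGM models with bulk annihilation, relied on a g-2 anomaly that is no longer seen. We have replaced that input by two analytic bounds. Eq. (16) shows that the selectron-stau splitting grows as $M_2^2\tan^2\beta$. Eq. (26) shows how little splitting the relic density can tolerate.

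At leading order, under the conditions of Section 2, they imply $M_2<1.3$ TeV for $\tan\beta=15$–20 and $M_2<1.7$ TeV for $\tan\beta=10$–20. These limits become 1.2 and 1.5 TeV for a stau above 95 GeV. They are higher than the 700 GeV once inferred from the anomaly, but they hold whatever the value of the muon g-2.
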